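\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Commutators and non-fillable augmentations]{Commutators and non-fillable augmentations of twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gao and Rutherford that certain augmentations of Legendrian twist knots do not come from orientable Lagrangian fillings. In place of Floer cohomology with local coefficients, we use the fact that the boundary of a punctured torus is a commutator. The theorem then follows by evaluating one relation of the Legendrian contact DGA in $3\times 3$ matrices and in Laurent polynomials. A similar argument with $2\times 2$ matrices reproves their result that a filling of any Legendrian knot injects an algebraic torus into the augmentation variety, even modulo DGA homotopy.
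\end{abstract}

\maketitle

\section{Introduction}

Consider a Legendrian knot $\Lambda$ in standard contact $\R^3$, with Legendrian contact DGA $\A(\Lambda)$, and fix a field $\F$. An orientable exact Lagrangian filling $L$ of $\Lambda$, together with a rank $1$ local system $\rho:\pi_1(L)\to\F^*$ (and a spin structure, outside characteristic $2$), gives rise to an augmentation $\A(\Lambda)\to\F$. Not every augmentation arises in this way. The known restrictions include the following.

\begin{enumerate}
\item The genus of $L$ is determined by the Thurston--Bennequin number \cite{Chan}.
\item The linearized homology is determined by the homology of $L$, through the Seidel--Ekholm--Dimitroglou Rizell isomorphism \cite{Ekh,DR}.
\item So is an $A_\infty$-structure refining it \cite{EL,Etgu}.
\item The local systems on $L$ form an algebraic torus that injects into the augmentation variety \cite{GR}.
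\end{enumerate}
Gao and Rutherford \cite{GR} used (4) to find non-fillable augmentations of twist knots that are not detected by (1)--(3). In this article we give a short proof of their theorem that uses none of (2)--(4).

To describe the knots, let $n\geq 3$ be odd, let $X$ be a word of length $n-1$ in the tangles $Z$ and $S$, and let $\Lambda_X$ be the Legendrian knot of Figure \ref{fig:front}. Its topological type is the negative twist knot $K_{-n-1}$, of crossing number $n+2$. The knots called $K_{z_+,z_-}$ in \cite{GR} are of this form, and their $\Lambda_{2k+1}$ is the case $X=Z^kS^k$. Over any field, $\Lambda_X$ has a unique $2$-graded augmentation $\e_0$ with
\[
\e_0(a)=\e_0(b)=0.
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=.68,thick,every to/.style={out=0,in=180}]
\draw (0,2.5) to (1,3) -- (7,3) to (8,2.5);
\draw (0,2.5) to (1,2) to (2,1) -- (2.4,1);
\draw (0,.5) to (1,1) to (2,2) -- (5,2) to (6,1) to (7,2) to (8,2.5);
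\draw (4.4,1) -- (5,1) to (6,2) to (7,1) to (8,.5);
\draw (0,.5) to (1,0) -- (2.4,0);
\draw (4.4,0) -- (7,0) to (8,.5);
\draw (2.4,-.3) rectangle (4.4,1.3);
\node at (3.4,.5) {$X$};
\node at (1.5,2.3) {$c$};
\node at (5.5,2.3) {$a$};
\node at (6.5,2.35) {$b$};
\begin{scope}[xshift=10cm]
\draw (0,3) -- (2,3) to (2.8,2.5);
\draw (.2,.5) to (1,1) to (2,2) to (2.8,2.5);
\draw (.2,.5) to (1,0) -- (3,0);
\draw (0,2) -- (1,2) to (2,1) -- (3,1);
\node at (1.5,-.7) {$Z$};
\end{scope}
\begin{scope}[xshift=14.5cm]
\draw (0,0) -- (2,0) to (2.8,.5);
\draw (.2,2.5) to (1,2) to (2,1) to (2.8,.5);
\draw (.2,2.5) to (1,3) -- (3,3);
\draw (0,1) -- (1,1) to (2,2) -- (3,2);
\node at (1.5,-.7) {$S$};
\end{scope}
\end{tikzpicture}
\caption{The front of $\Lambda_X$ and the tangles $Z$ and $S$. See also (\ref{eq:front}).}
\label{fig:front}
\end{figure}

\begin{theorem}[{\cite[Corollaries 4.4 and 4.11]{GR}}] \label{thm:main}
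Let $n\geq 3$ be odd and let $\F$ be any field.
\begin{enumerate}
\item No orientable exact Lagrangian filling of $\Lambda_X$, with any Maslov number, spin structure and rank $1$ local system, induces $\e_0$.
\item Every Legendrian knot of type $K_{-n-1}$ with maximal Thurston--Bennequin number has a $2$-graded augmentation to $\F$ that no such filling induces.
\end{enumerate}
\end{theorem}

The proof in \cite{GR} builds a Floer complex for a pair of fillings with local coefficients, shows that it is acyclic, and compares it with a Morse complex to obtain (4). It then rules out an injective torus through $\e_0$ by factoring polynomials over $\overline{\F}$, with separate arguments in zero and positive characteristic.

Our proof stays with the map $\A(\Lambda)\to\F[\pi_1(L)]$ by which induced augmentations are defined, and does not abelianize it too early. The differential of $\A(\Lambda_X)$ imposes the relation
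\[
(1+ba)^{-1}(1+ab)=-t^{-1},
\]
where $t$ is the generator of $\pi_1(\Lambda_X)$. For commuting $a$ and $b$ this only says $t=-1$. But a filling is a punctured torus, so $t$ maps to a commutator up to sign, and the relation forces $a$ and $b$ to have independent differentials on the torus of local systems. On the other hand, $1+ab$ is an invertible function on that torus and hence a monomial, as already observed in \cite[Proposition 4.3]{GR}. At a common zero of $a$ and $b$ this monomial would have a non-degenerate critical point, which is impossible in every characteristic.

Although we no longer need (4), commutators give an elementary proof of it as well.

\begin{proposition}[{\cite[Proposition 1.2]{GR}}] \label{prop:torus}
Let $L$ be an orientable exact Lagrangian filling, of genus $g$ and Maslov number $m$, of any Legendrian knot $\Lambda\subset\R^3$. Sending a local system to its induced augmentation is an injective algebraic map from $\mathrm{Hom}(\pi_1(L),\F^*)\cong(\F^*)^{2g}$ to the variety of $m$-graded augmentations of $\Lambda$. It remains injective after passing to DGA homotopy classes.
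\end{proposition}

\begin{remark}
Statements like Proposition \ref{prop:torus} can also be obtained from sheaf quantization \cite{JT,STWZ} and the correspondence between augmentations and sheaves \cite{NRSSZ}; see \cite[Section 2.2]{Cas} for a recent account of the sheaf side. In \cite[Proposition 2.6]{GR} the injectivity is extended to Maslov $0$ fillings in higher dimensions. That extension plays no part in Theorem \ref{thm:main}, and we do not reprove it.
\end{remark}

Several of our ingredients are familiar. Augmentations with values in $\F[\pi_1(L)]$ are studied in \cite{CDGG1,CDGG}. The relation above has the form of the multiplicative preprojective relation of \cite{CBS}, which was found in Legendrian DGAs in \cite{EtL}. The $3\times3$ matrices we use are a truncation of the Magnus expansion, and the matrices we attach to a front come from bordered DGAs and Morse complex sequences \cite{Siv,HR}.

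Section \ref{sec:2} recalls what we need about the DGA and fillings. Section \ref{sec:3} derives the relation and proves Theorem \ref{thm:main}. Section \ref{sec:4}, which is independent of Section \ref{sec:3}, proves Proposition \ref{prop:torus}.

\section{Augmentations from fronts and fillings} \label{sec:2}

This section fixes conventions and states the standard results that we use.

\subsection{The Legendrian contact DGA} \label{sec:DGA}
We use the fully non-commutative DGA over $R=\Z$ or $\F_2$; see \cite{Ch,ENS,EN}. It is generated by $t^{\pm1}$ and the Reeb chords, subject only to $tt^{-1}=t^{-1}t=1$. We have $\partial t=0$, and the differential of a chord involves only $t^{\pm1}$ and shorter chords. By stable tame invariance, a Legendrian isotopy gives DGA maps in both directions that fix $t$ and are mutually inverse on homology.

Only the grading mod $2$ will matter. An {\bf augmentation} to a ring $Q$, possibly non-commutative, will mean a unital ring homomorphism $\phi:\A(\Lambda)\to Q$ that vanishes on odd generators and satisfies $\phi\circ\partial=0$. This includes the $m$-graded augmentations for every even $m$.

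Number the strands of a generic front from top to bottom. Read the front from left to right as a word in left cusps $\ell_k$, crossings $\sigma_k$ and right cusps $r_k$, each involving strands $k$ and $k+1$. In Ng's resolution \cite[Section 2]{Ng} the Reeb chords are the right cusps, which are odd, and the crossings, which are even exactly when their two strands point in the same horizontal direction. We put the base point at the last right cusp. We use the signs of \cite{Ng}; the other usual conventions differ by signs of generators, which affects nothing below.

Ng's disks are conveniently counted one vertical line at a time, as in \cite{Siv,HR}. For strands $i<j$ on such a line, let $D_{ij}$ be the signed sum of the words of the partial disks that lie to the left of the line and end on the segment from strand $i$ to strand $j$. Put $D_{ij}=0$ for $i\geq j$. Using the line just to the left of the generator,
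\[
\partial q=D_{k,k+1}\ \text{ for a crossing } \sigma_k,\qquad
\partial e=1+D_{k,k+1}\ \text{ for a right cusp } r_k,
\]
with $t^{-1}$ in place of $1$ at the last cusp.

Let $\phi$ be a ring homomorphism vanishing on odd generators. Write $M$ and $M'$ for the matrices $\phi(D)$ just before and just after a singularity. They are related as follows, where unlisted entries are unchanged and strands are renumbered after a cusp.

\begin{itemize}
\item[(L)] At $\ell_k$ we have $M'_{k,k+1}=1$, and the rest of the two new rows and columns is zero.
\item[(C)] At a crossing $q$ of type $\sigma_k$ we have $M'_{k,k+1}=0$, and for $i<k$ and $j>k+1$,
\begin{align*}
M'_{ik}&=M_{i,k+1}+M_{ik}\,\phi(q), & M'_{i,k+1}&=M_{ik},\\
M'_{k+1,j}&=M_{kj}-\phi(q)\,M_{k+1,j}, & M'_{kj}&=M_{k+1,j}.
\end{align*}
\item[(R)] At $r_k$ we have $M'_{ij}=M_{ij}+M_{i,k+1}M_{kj}$ for $i<k$ and $j>k+1$, and rows and columns $k,k+1$ are deleted.
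\end{itemize}
These rules list the local pictures of \cite[Section 2.2]{Ng}. Followed leftward, a disk can close up only at a left cusp. It passes a crossing with or without a corner. It either covers a right cusp or splits there into two overlapping pieces. The remaining pictures have a corner at a right cusp, and $\phi$ kills them.

\subsection{Augmentations induced by fillings}
Let $L$ be an orientable exact Lagrangian filling of $\Lambda$. It is connected, since it has no closed component \cite{Gro}, and its Maslov number is even. Counting holomorphic disks with boundary on $L$ defines an augmentation
\[
f_L:\A(\Lambda)\to\F[\pi_1(L)]
\]
that takes $t$ to the boundary loop, up to a sign depending on spin conventions \cite{EHK,CDGG,K}. The augmentation {\bf induced by} $(L,\rho)$ is by definition $\rho\circ f_L$, with $\rho$ extended linearly. This is the definition used in \cite[Section 2.3]{GR}.

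If $L$ has genus $g$, then $\pi_1(L)$ has a free basis $x_1,y_1,\ldots,x_g,y_g$ for which
\begin{equation} \label{eq:boundary}
f_L(t)^{-1}=\pm[x_1,y_1]\cdots[x_g,y_g],\qquad [x,y]:=xyx^{-1}y^{-1}.
\end{equation}
The only other fact about $L$ that we need is Chantraine's formula $\mathit{tb}(\Lambda)=2g-1$ \cite{Chan}.

\section{Augmentations without fillings} \label{sec:3}

We first extract the relation from the front, then show that it is incompatible with (\ref{eq:boundary}) at $\e_0$.

\subsection{Augmentations of $\Lambda_X$}
In the notation of Section \ref{sec:DGA},
\begin{equation} \label{eq:front}
\Lambda_X=\ell_1\ell_3\,\sigma_2\,X\,\sigma_2\sigma_2\,r_3r_1,\qquad
Z=\ell_5\sigma_4r_3,\qquad S=\ell_3\sigma_4r_5,
\end{equation}
and the three crossings $\sigma_2$ are $c,a,b$ from left to right. Direct the four strands just before $X$ to the right, left, left and right. Each tangle reverses the directions of strands $3$ and $4$. Since $n-1$ is even, this extends to an orientation, and all $n+2$ crossings are even. There are $n+1$ right cusps, so $\mathit{tb}(\Lambda_X)=1$.

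\begin{lemma} \label{lem:relation}
Let $Q$ be a commutative ring or a ring of square matrices over a field, and let $\phi:\A(\Lambda_X)\to Q$ be an augmentation. Then, with $\phi$ omitted from the notation, $1+ba$ is a unit and
\begin{equation} \label{eq:relation}
1+ab=-(1+ba)\,t^{-1}.
\end{equation}
Over a field there is exactly one augmentation with $a=b=0$.
\end{lemma}

\begin{proof}
Just before $X$ the non-zero entries of $M$ are $M_{12}=c$, $M_{34}=-c$ and $M_{13}=M_{24}=1$. Consider one tangle of $X$. Let $q$ be its crossing, let $M$ and $M'$ be the matrices on its left and right, and put $w=M_{34}$. Rules (L), (C) and (R) give $M'_{12}=M_{12}$ and, for $i=1,2$,
\[
\begin{array}{c|c|c|c|c}
 & \text{equation at the right cusp} & M'_{34} & M'_{i3} & M'_{i4}\\ \hline
S & 1-qw=0 & q & 0 & M_{i3}\\
Z & 1+wq=0 & -q & M_{i4}(1+qw) & 0
\end{array}
\]
One-sided inverses in $Q$ are two-sided. So each tangle replaces $w$ by $w^{-1}$, and replaces $(M_{i3},M_{i4})$ by $(0,M_{i3})$ or by $(0,0)$. Since $X$ has positive even length, the only non-zero entries just after $X$ are $M_{12}=c$ and $M_{34}=-c$.

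Applying (C) at $a$ and then at $b$ gives $M_{12}=c(1+ab)$ and $M_{34}=-(1+ba)c$. The equations at the last two cusps are therefore
\[
(1+ba)c=1,\qquad c(1+ab)=-t^{-1},
\]
and (\ref{eq:relation}) follows.

If $a=b=0$, the cusp equations have the unique solution $c=1$, $t=-1$, with each $q=\pm1$ read off from the table. The crossings impose no condition, because their differentials are odd.
\end{proof}

\subsection{The obstruction}

\begin{proposition} \label{prop:key}
Let $\pi$ be the free group on $x,y$ and let $\rho:\pi\to\F^*$ be a homomorphism. There is no augmentation $f:\A(\Lambda_X)\to\F[\pi]$ with $f(t)^{-1}=\pm[x,y]$ and $\rho f(a)=\rho f(b)=0$.
\end{proposition}

\begin{proof}
Suppose that $f$ exists. The automorphism $\gamma\mapsto\rho(\gamma)\gamma$ of $\F[\pi]$ fixes $[x,y]$, and after composing with it we may assume that $\rho$ is trivial. Then $A=f(a)$ and $B=f(b)$ lie in the ideal $I$ generated by $x-1$ and $y-1$. Write
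\[
A\equiv a_x(x-1)+a_y(y-1),\qquad B\equiv b_x(x-1)+b_y(y-1)\pmod{I^2},
\]
with coefficients in $\F$. We apply Lemma \ref{lem:relation} in two rings.

\medskip

\noindent{\bf Step 1: $3\times3$ matrices.} Send $x\mapsto1+E_{12}$ and $y\mapsto1+E_{23}$, where the $E_{ij}$ are matrix units. Then $I$ maps to strictly upper triangular matrices and $I^2$ maps to multiples of $E_{13}$, so
\[
AB\mapsto a_xb_yE_{13},\qquad BA\mapsto a_yb_xE_{13},\qquad [x,y]\mapsto1+E_{13}.
\]
Relation (\ref{eq:relation}) becomes $1+a_xb_yE_{13}=\pm(1+a_yb_xE_{13})(1+E_{13})$. The diagonal fixes the sign, and the corner entry gives
\begin{equation} \label{eq:det}
a_xb_y-a_yb_x=1.
\end{equation}

\medskip

\noindent{\bf Step 2: Laurent polynomials.} Now let $x$ and $y$ commute. Then $A$ and $B$ become Laurent polynomials that vanish at $(1,1)$, with gradients $(a_x,a_y)$ and $(b_x,b_y)$ there. Hence $W=1+AB$ has a critical point at $(1,1)$, with Hessian determinant
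\[
\det\begin{pmatrix}2a_xb_x&a_xb_y+a_yb_x\\ a_xb_y+a_yb_x&2a_yb_y\end{pmatrix}
=-(a_xb_y-a_yb_x)^2=-1
\]
by (\ref{eq:det}). But $W$ is a unit of $\F[x^{\pm1},y^{\pm1}]$, so $W=\alpha x^iy^j$ with $\alpha\in\F^*$. Since $(1,1)$ is a critical point, $i=j=0$ in $\F$. Both first derivatives of $W$ then vanish identically, so the Hessian is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
An orientable filling $L$ has genus $1$, because $\mathit{tb}(\Lambda_X)=1$. If $\rho\circ f_L=\e_0$, then by (\ref{eq:boundary}) the map $f_L$ contradicts Proposition \ref{prop:key}.
\end{proof}

\subsection{Arbitrary Legendrian representatives}
By the classification of Etnyre, Ng and V\'ertesi \cite[Section 3]{ENV}, every Legendrian $K_{-n-1}$ with maximal $\mathit{tb}$ is Legendrian isotopic to some $\Lambda_X$ with $X$ ending in $S$. (The front is drawn here as in \cite[Section 4.3]{GR}. The last letter can be chosen because letters in positions of equal parity may be permuted, and $Z$ and $S$ may be exchanged throughout.)

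\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\Lambda$ be isotopic to $\Lambda_X$ with $X$ ending in $S$. Just before $a$ we have $D_{23}=0$, since strand $3$ runs straight back to a left cusp that it does not share with strand $2$. Also $D_{23}=0$ just before $b$, since this line follows a crossing $\sigma_2$. So $a$ and $b$ are cycles.

Take DGA maps $\Phi:\A(\Lambda_X)\to\A(\Lambda)$ and $\Psi:\A(\Lambda)\to\A(\Lambda_X)$ that fix $t$ and are inverse on homology, and put $\e=\e_0\circ\Psi$. As $\Psi\Phi$ changes a cycle only by a boundary, $\e\Phi(a)=\e\Phi(b)=0$. If $\e=\rho\circ f_L$, then $L$ again has genus $1$, and $f_L\circ\Phi$ contradicts Proposition \ref{prop:key}.
\end{proof}

\section{Algebraic tori from commutators} \label{sec:4}

In this section $\Lambda$ is an arbitrary Legendrian knot. We show that two distinct local systems inducing homotopic augmentations would yield an augmentation to a commutative ring with an impossible value of $t$.

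\subsection{The value of $t$}
Over a field the next lemma is due to Leverson \cite{Lev}, who also determines the sign. We need it for a ring with nilpotents, where it is a form of the fundamental class in Sabloff duality \cite{Sab}. The proof uses Reidemeister torsion \cite{Mil}.

\begin{lemma} \label{lem:t}
If $Q$ is commutative, every augmentation $\phi:\A(\Lambda)\to Q$ has $\phi(t)=\pm1$.
\end{lemma}

\begin{proof}
By invariance we may assume that the front is a plat, that is, a word $\ell_1\ell_3\cdots\ell_{2N-1}\,\beta\,r_{2N-1}\cdots r_3r_1$ with $\beta$ a product of crossings. On each vertical line through $\beta$, let $M$ act on the column vectors $Q^{2N}$. Grade the standard basis $v_1,\ldots,v_{2N}$ mod $2$ by the directions of the strands.

At a crossing $q$ we have $M_{k,k+1}=\phi(\partial q)=0$. So rule (C) says that $M'=P^{-1}MP$, where $P$ is the identity apart from the block $\left(\begin{smallmatrix}\phi(q)&1\\1&0\end{smallmatrix}\right)$ in positions $k,k+1$. Since $\phi(q)=0$ for oppositely directed strands, $P$ preserves the grading, and it has determinant $\pm1$ in each degree. At the left end of $\beta$ the matrix $M$ is odd with $M^2=0$, so the same holds throughout.

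Call a list $w$ of $N$ homogeneous vectors \emph{adapted} if $(w,Mw)$ is a basis of $Q^{2N}$. Let $\Delta_0$ and $\Delta_1$ be the determinants of the even and odd parts of this basis, and set $\tau=\Delta_0/\Delta_1\in Q^*/\{\pm1\}$. This does not depend on $w$. Indeed, another adapted list has the form $w'=wG+(Mw)G'$ with $G$ grading preserving. Then $Mw'=(Mw)G$, so both $\Delta_0$ and $\Delta_1$ are multiplied by $\pm\det G$. At a crossing, $P^{-1}$ carries adapted lists to adapted lists and leaves $\tau$ unchanged.

At either end of $\beta$, the matrix $M$ is strictly upper triangular and the entries $M_{2i-1,2i}$ are units. So $(v_2,v_4,\ldots,v_{2N})$ is adapted there, and $\tau=\pm\prod_iM_{2i-1,2i}^{\pm1}$. At the left end these entries are all $1$. At the right end the cusp equations make them all $-1$, except that $M_{12}=-\phi(t)^{-1}$. Hence $\phi(t)=\pm1$.
\end{proof}

\subsection{Lifting homotopies}
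Augmentations $\e_1,\e_2$ to $\F$ are {\bf DGA homotopic} if $\e_1-\e_2=K\circ\partial$ for an additive map $K:\A(\Lambda)\to\F$ that vanishes on even elements and satisfies $K(uv)=K(u)\e_2(v)+\e_1(u)K(v)$. The usual sign can be dropped because $\e_1$ kills odd elements. This notion includes $m$-graded homotopy for all even $m$. The following is a case of the standard homotopy lifting property of free DGAs.

\begin{lemma} \label{lem:lift}
Let $\phi$ be an augmentation to upper triangular $2\times2$ matrices over $\F$ whose diagonal entries $\e_1,\e_2$ are DGA homotopic. Then there is another such augmentation $\phi'$ with both diagonal entries equal to $\e_2$ and with $\phi'(t)=\phi(t)$.
\end{lemma}

\begin{proof}
Define a homomorphism $\phi'$ and an additive map $H$ with $H(uv)=H(u)\phi'(v)+\phi(u)H(v)$, by induction on the length of the Reeb chord $q$, using
\[
\phi'(t)=\phi(t),\quad H(t)=0,\qquad H(q)=K(q)E_{11},\quad \phi'(q)=\phi(q)-H(\partial q).
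\]
Inductively, $H$ vanishes on even elements and $\phi'$ on odd ones.

Suppose that $\phi'\partial=0$ and $\phi-\phi'=H\partial$ on the subalgebra generated by $t^{\pm1}$ and the chords before $q$. Then $\phi'(\partial q)=\phi(\partial q)-H(\partial^2q)=0$, so $\phi'\partial=0$ still holds once $q$ is adjoined. It follows that $H\partial$ obeys the same product rule as $H$, and so does $\phi-\phi'$. These two maps agree on generators, which completes the induction. Thus $\phi'$ is an augmentation.

Finally, the same induction gives $H_{11}=K$ and $H_{22}=0$. So $\phi'_{11}=\e_1-K\partial=\e_2$ and $\phi'_{22}=\e_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
The map is algebraic because $\rho(f_L(q))$ is a Laurent polynomial in the $\rho(x_i)$ and $\rho(y_i)$.

Let $\rho_1\neq\rho_2$, and choose $i$ so that they differ on one member of the pair $x_i,y_i$. Define $r:\pi_1(L)\to GL_2(\F)$ on the free basis by $\gamma\mapsto\mathrm{diag}(\rho_1(\gamma),\rho_2(\gamma))$, except that we add $E_{12}$ to the image of the other member of that pair. A diagonal matrix with distinct entries commutes only with diagonal matrices. So $r([x_i,y_i])$ is unipotent and different from $1$, while $r([x_j,y_j])=1$ for $j\neq i$. By (\ref{eq:boundary}), the upper triangular augmentation $\phi=r\circ f_L$ has $\phi(t)\neq\pm1$.

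The diagonal entries of $\phi$ are $\rho_1\circ f_L$ and $\rho_2\circ f_L$. If these were equal or DGA homotopic, Lemma \ref{lem:lift} would give an augmentation $\phi'$ to the commutative ring $\F+\F E_{12}$ with $\phi'(t)\neq\pm1$. This contradicts Lemma \ref{lem:t}.
\end{proof}

\end{document}
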